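\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uH}{\underline{H}}

\begin{document}
\title{Global Large Solutions to the Periodic Non-resistive MHD Equations
without Odevity or Diophantine Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
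\maketitle

\begin{abstract}
We study the incompressible viscous non-resistive magnetohydrodynamic (MHD)
equations on a torus under a strong mean magnetic field. In two dimensions,
F.~Jiang and S.~Jiang obtained global large solutions for data that satisfy
odevity conditions and a frozen-in condition, when the field strength is
exponentially large in the data. First, we remove both conditions, allow the
field to have any direction, and lower the required strength to a quantity
that is linear in the $H^2$-norm of the data and cubic in a weaker norm.
Second, for frozen-in data we prove global existence and time-decay in three
dimensions as well, at the same regularity, for every direction and with no
symmetry. Finally, we identify the limit of infinite field strength, uniformly
in time. In general it is not described by the linearized equations.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
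\begin{equation}\label{mhd}
\begin{cases}
v_t+v\cdot\nabla v+\nabla p-\nu\Delta v=M\cdot\nabla M,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0
\end{cases}
\end{equation}
on $\T^d=(\mathbb{R}/2\pi\mathbb{Z})^d$, $d=2,3$. It governs a viscous,
perfectly conducting fluid with velocity $v$, magnetic field $M$ (in Alfv\'en
units), total pressure $p$ and viscosity $\nu>0$. The mean of $M$ is conserved.
We write it as $mn$, with strength $m>0$ and direction $|n|=1$, and we put
$b:=M-mn$ and $\p_n:=n\cdot\nabla$.

For arbitrary data, strong solutions are known to exist only locally in time
\cite{FMRR}, even when $d=2$. In the whole space, small perturbations of a
non-zero constant field give global solutions; see \cite{LXZ,RWXZ} for $d=2$
and \cite{XZ,AZ} for $d=3$. Ding--Pan--Zhu \cite{DPZ} showed that smallness in
$H^2(\mathbb{R}^2)$ suffices, and Zhang \cite{Z} treated large perturbations of
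a strong field in $\mathbb{R}^2$. On a torus, Alfv\'en waves cannot escape to
infinity, and the Fourier modes of $b$ with $k\cdot n=0$ are not damped. We now
review this case.

\subsection{Small perturbations in periodic domains}

Most results exclude the undamped modes by a structural assumption.
Pan--Zhou--Zhu \cite{PZZ} imposed odevity (parity) conditions for $n=e_3$; see
also \cite{JXY} for fields along a coordinate axis. Chen--Zhang--Zhou
\cite{CZZ} assumed that $n$ is Diophantine; see \cite{BFZ} for later
developments. Recently Cai--Han--Zhao \cite{CHZ} proved, without symmetry, that
non-vanishing shear fields parallel to an axis of $\T^2$ are stable, with decay
rates. Their shear may be large. Their perturbation must be small in
$H^3\times H^4$, below a bound that depends on the shear.

\subsection{Large perturbations under strong magnetic fields}

Our starting point is the paper of Jiang--Jiang \cite{JJ1}. They take $d=2$ and
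$n=e_2$, and assume the \emph{frozen-in condition}: $M^0$ is the image of the
constant field $mn$ under a volume-preserving map $\id+\eta^0$. Let $u^0$ be
the initial velocity in the corresponding Lagrangian coordinates. Their main
result \cite[Theorem 2.1]{JJ1} gives a global strong solution if
$(\eta^0,u^0)\in H^3\times H^2$ satisfies odevity conditions (first components
even and second components odd in $y_2$) and
\begin{equation}\label{old}
m\geqslant C\max\big\{(\mathfrak{E}_0e^{C\mathfrak{E}_1})^{1/4},\
\mathfrak{E}_0e^{C\mathfrak{E}_1}\big\},\qquad
\mathfrak{E}_i:=\|\p_2^i(\nabla\eta^0,u^0,m\p_2\eta^0)\|_{H^{2-i}}^2 .
\end{equation}
They also prove time-decay, and convergence to the linearized problem as
$m\to\infty$. On $\T^3$, global large solutions with frozen-in data were
obtained for Diophantine $n$ by Jiang--Jiang \cite{JJ2} in
$H^{18}\times H^{17}$, and by Zhao \cite{Zhao} in $H^{13}\times H^{12}$. It is
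remarked in \cite{JJ2} that an extension to $n=e_i$ is not expected without
further structural conditions. For strong-field limits in the whole space we
refer to \cite{Z,CCJL}.

In \cite{JJ1,JJ2,Zhao} the structural assumption makes the whole deformation
$\nabla\eta$ small when $m$ is large. Without it this smallness is false.
Nevertheless, we prove the following.
\begin{enumerate}
\item[(1)] For $d=2$, any $n$, and any divergence-free
$z^0=(v^0,b^0)\in H^2$ of zero mean, the solution is global provided that
\[
m\geqslant c_1\big(\|z^0\|_{H^2}+\nu^{-2}\|(z^0,\p_nz^0)\|_{L^2}^3\big),
\]
where $c_1$ is an absolute constant. No odevity, frozen-in or Diophantine
condition is needed. The solution relaxes to a magnetic shear.
\item[(2)] For $d=2,3$, any $n$, and frozen-in data of any size in
$H^3\times H^2$, the solution is global and decays once $m$ is large. In
particular this covers $M^0=me_3$ with an arbitrary divergence-free
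$v^0\in H^2(\T^3)$.
\item[(3)] As $m\to\infty$, the solutions in (2) split into a Navier--Stokes
flow that is constant along $n$ and two Alfv\'en waves advected by that flow.
\end{enumerate}
The three-dimensional threshold comes from a compactness argument and is not
explicit. We give no rate in (3), and we do not consider the faster decay rates
or the damped inviscid model that are also studied in \cite{JJ1}.

Section \ref{s2} contains the precise statements. Sections \ref{s3} and
\ref{s4} prove the two existence theorems, and Section \ref{s5} proves the
asymptotic results. The standard local theory is collected in Section \ref{s6}.

\section{Main results}\label{s2}

After a Galilean transformation, $v$ has zero mean. The perturbation
$z:=(v,b)$ solves
\begin{equation}\label{eul}
\begin{cases}
v_t+v\cdot\nabla v+\nabla p-\nu\Delta v=m\p_nb+b\cdot\nabla b,\\
b_t+v\cdot\nabla b=m\p_nv+b\cdot\nabla v,\\
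\dv v=\dv b=0,\qquad z|_{t=0}=z^0 .
\end{cases}
\end{equation}
We use the following notation.
\begin{enumerate}
\item[(1)] Norms: $\|\cdot\|_s$ is the norm of $H^s:=H^s(\T^d)$, with Fourier
weight $(1+|k|^2)^{s/2}$. Further, $\int:=\int_{\T^d}$ and
$\langle t\rangle:=1+t$. Repeated indices are summed.
\item[(2)] Spaces: $\uH^s$ consists of the elements of $H^s$ with zero mean,
$\uH^s_\sigma$ of the divergence-free ones among them, and
$\uH^3_1:=\{\eta\in\uH^3\mid\det(I+\nabla\eta)=1\}$. Pressures have zero mean.
\item[(3)] Operators: $\mathbb{P}$ is the Leray projection and
$\mathbb{Q}:=I-\mathbb{P}$. The projection onto the Fourier modes with
$k\cdot n=0$ is $\Pi$; it satisfies $\Pi(f\,\Pi g)=\Pi f\,\Pi g$. Finally,
$\tau_sf(x):=f(x+sn)$.
\item[(4)] Constants: $c$ and $c_i$ are positive absolute constants, in
particular independent of $m$ and $n$, and $c$ may change from line to line.
$A\lesssim B$ means $A\leqslant cB$, and $A\simeq B$ means
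$A\lesssim B\lesssim A$. A constant $C(\cdots)$ depends only on its arguments.
\end{enumerate}
A \emph{strong solution} of \eqref{eul} on $[0,T]$ is a solution with
$z\in C([0,T],\uH^2_\sigma)$ and $v\in L^2(0,T;H^3)$.

Next we recall the Lagrangian formulation of \cite{JJ1,JJ2}. For
$\eta\in\uH^3_1$ let $\zeta:=\id+\eta$,
$\A:=(\nabla\zeta)^{-\mathrm{T}}$ and $\tilde\A:=\A-I$. Put
\[
\nabla_\A f:=\A\nabla f,\qquad
\dv_\A w:=\A_{il}\p_lw_i=\dv(\A^{\mathrm{T}}w),\qquad
\Delta_\A:=\dv_\A\nabla_\A .
\]
We call $(\eta^0,u^0)\in\uH^3_1\times\uH^2$ \emph{admissible} if
$\dv_{\A^0}u^0=0$. The associated frozen-in Eulerian datum is
\begin{equation}\label{frozen}
z^0:=(u^0,m\p_n\eta^0)\circ(\zeta^0)^{-1}.
\end{equation}
Let $\zeta$ be the flow of $v$ starting from $\zeta^0$, and let
$(u,q):=(v,p)\circ\zeta$. Then $b\circ\zeta=m\p_n\eta$, and \eqref{eul} is
equivalent to
\begin{equation}\label{lag}
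\begin{cases}
\eta_t=u,\\
u_t+\nabla_\A q-\nu\Delta_\A u=m^2\p_n^2\eta,\\
\dv_\A u=0,\qquad(\eta,u)|_{t=0}=(\eta^0,u^0).
\end{cases}
\end{equation}
Strong solutions of \eqref{lag} are those with
$(\eta,u,q)\in C([0,T],\uH^3_1\times\uH^2\times\uH^2)$ and
$u\in L^2(0,T;H^3)$; see Lemma \ref{flow}.

\subsection{Existence of global solutions}

\begin{thm}\label{t1}
There are absolute constants $c_1,c_2$ with the following property. Let $d=2$,
$\nu>0$, $|n|=1$ and $z^0\in\uH^2_\sigma$, and suppose that
\begin{equation}\label{cond}
m\geqslant c_1\mathfrak{K},\qquad
\mathfrak{K}:=\|z^0\|_2+\nu^{-2}\|(z^0,\p_nz^0)\|_0^3 .
\end{equation}
Then \eqref{eul} has a unique global strong solution, and
\begin{align}
&\sup_{t\geqslant0}\|z\|_2^2+\nu\int_0^\infty\|v\|_3^2\dd t
\leqslant c_2\mathfrak{K}^2,\label{est1}\\
&\sup_{t\geqslant0}\|(z,\p_nz)\|_0^2+\nu\int_0^\infty\|(v,\p_nz)\|_1^2\dd t
\leqslant c_2\big(\|(z^0,\p_nz^0)\|_0^2+\nu^2\mathfrak{K}^2m^{-2}\big).
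\label{est2}
\end{align}
\end{thm}

\begin{rem}
For fixed $\nu$ and a fixed profile with $\mathfrak{E}_1\neq0$, condition
\eqref{old} allows amplitudes of order $\sqrt{\log m}$, while \eqref{cond}
allows amplitudes of order $m^{1/3}$. For oscillatory data, \eqref{cond} even
allows an $H^2$-norm of order $m$. For $m=1$ it reads $\|z^0\|_2\ll1$ and
$\|(z^0,\p_nz^0)\|_0\ll\nu^{2/3}$.
\end{rem}

\begin{thm}\label{t2}
There is an absolute constant $c_3\geqslant c_1$ such that the following holds.
Let $d\in\{2,3\}$, $|n|=1$ and $\nu,R>0$. Then there is $m_*=m_*(R,\nu,n)$ such
that, if $(\eta^0,u^0)$ is admissible,
\begin{equation}\label{size}
\|(\nabla\eta^0,u^0,m\p_n\eta^0)\|_2\leqslant R,
\end{equation}
and either
\begin{enumerate}
\item[(a)] $m\geqslant m_*$, or
\item[(b)] $d=2$, $n=e_2$ and $m\geqslant c_3\mathfrak{K}$, with $\mathfrak{K}$
computed from \eqref{frozen},
\end{enumerate}
then \eqref{lag} has a unique global strong solution. For all $t\geqslant0$,
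\begin{equation}\label{est3}
\|\nabla\eta(t)\|_2^2+\langle t\rangle\|(u,m\p_n\eta)(t)\|_2^2
+\int_0^t\big(\langle s\rangle\|u\|_3^2+\|m\p_n\eta\|_2^2\big)\dd s
\leqslant C(R,\nu).
\end{equation}
\end{thm}

\begin{rem}
Case (b) is the setting of \cite[Theorem 2.1]{JJ1} without odevity, and
\eqref{est3} controls every quantity in the stability estimate of that theorem.
The threshold is polynomial in $R$, since $\|z^0\|_2\lesssim R(1+R)^2$ by the
chain rule.
\end{rem}

\begin{rem}
If $d=3$, $n=e_3$ and the data do not depend on $x_3$, then $m$ disappears from
\eqref{eul}. A three-dimensional theorem for all Eulerian data would therefore
contain the two-dimensional large-data problem with no mean field. This is why
we keep the frozen-in condition when $d=3$.
\end{rem}

We describe the ideas and their origins. In Theorem \ref{t1} we estimate the
derivative of $z$ along the true field $M$. It is classical that this
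derivative commutes with the material derivative, so the estimate is linear up
to errors of order $1/m$. This information makes the $H^2$ estimate
subcritical, except for one term containing $\p_2v_2$ (when $n=e_2$). Replacing
$\p_2v_2$ by means of the induction equation is a known device in the small-data
theory on $\mathbb{R}^2$; see \cite{RWXZ,DPZ}. We implement it through the
weight $(M_2/m)^{-6}$. Gronwall's lemma is not used, and so the threshold is
polynomial. The inequalities \eqref{an1} below are variants of those in
\cite[Lemma 3.1]{JJ1}.

Theorem \ref{t2} has three ingredients. The first is a small-data theorem that
is uniform in $m$ and $n$. As in \cite{LXZ,XZ,AZ}, it rests on an
$L^1$-in-time bound for $\nabla u$, which we obtain in norms of Chemin--Lerner
type \cite{CL}. The second is the filtering of fast waves, following Schochet
\cite{S} and the theory of rotating fluids \cite{BMN}; the special role of the
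modes $k\cdot n=0$ in Alfv\'en wave resonances is well known in physics
\cite{SMM}. Filtering shows that $z$ becomes small at a time independent of
$m$. At that time $\nabla\eta$ may be large. The third ingredient is that its
large part can be removed by relabelling the particles, which leaves
\eqref{lag} unchanged.

\subsection{Asymptotic behaviors of solutions}

\begin{thm}\label{t3}
For the solution in Theorem \ref{t1} there is $b^\infty\in\uH^2$, parallel to
$n$ and with $\p_nb^\infty=0$, such that $z(t)\to(0,b^\infty)$ in $H^s$ as
$t\to\infty$, for every $s<2$. If $n$ is not parallel to an integer vector,
then $b^\infty=0$.
\end{thm}

The behavior as $m\to\infty$ is described by the system
\begin{equation}\label{lim}
\begin{cases}
U_t+\mathbb{P}(U\cdot\nabla U)=\nu\Delta U,\qquad\p_nU=0,\\
W^\pm_t+\mathbb{P}(U\cdot\nabla W^\pm)=\frac\nu2\Delta W^\pm,\\
U|_{t=0}=\Pi v^0,\qquad W^\pm|_{t=0}=v^0\pm b^0-\Pi v^0 .
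\end{cases}
\end{equation}

\begin{thm}\label{t4}
Fix $d,n,\nu,R$ and let $m_j\to\infty$. Let $(\eta^0_j,u^0_j)$ be admissible
and satisfy \eqref{size} with $m=m_j$. Suppose that the Eulerian data $z^0_j$
converge weakly in $H^2$ to $z^0$. Then $\Pi b^0=0$, and for every $s<2$ the
solutions $z_j=(v_j,b_j)$ satisfy
\[
\lim_{j\to\infty}\ \sup_{t\geqslant0}
\big\|(v_j\pm b_j)(t)-U(t)-\tau_{\pm m_jt}W^\pm(t)\big\|_s=0 .
\]
\end{thm}

\begin{rem}
Under the assumptions of \cite{JJ1}, or for Diophantine $n$, one has
$\Pi v^0=0$, and \eqref{lim} reduces to heat equations. In general the
advection terms survive. For example, take $n=e_2$, $\eta^0=0$ and
$u^0=(\sin y_2,\sin y_1)$. Then
$U\cdot\nabla W^\pm|_{t=0}=(\sin x_1\cos x_2,0)$, which is not a gradient. The
linearization of \eqref{eul} leads to \eqref{lim} without advection, so it does
not approximate this solution as $m\to\infty$.
\end{rem}

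The substitution $z(x,t)=\nu z'(x,\nu t)$, $m=\nu m'$ reduces all four theorems
to the case $\nu=1$. \emph{From now on $\nu=1$.}

\section{Proof of Theorem \ref{t1}}\label{s3}

We rotate the coordinates so that $n=e_2$. This rotates the period lattice and
preserves all norms. We never use periodicity in $x_1$ or $x_2$ separately.

\subsection{Energy estimates}

\begin{lem}\label{basic}
For periodic functions $f,g$ we have, uniformly in the rotation,
\begin{align}
&\|f\|_{L^\infty}\lesssim\|(f,\p_2f)\|_1,\qquad
\|fg\|_0\lesssim\|f\|_1\|(g,\p_2g)\|_0,\label{an1}\\
&\|f\nabla g\|_0\lesssim\|f\|_1\|(g,\p_2g)\|_0^{1/2}\|g\|_2^{1/2}.\label{an2}
\end{align}
If $f\in\uH^2_\sigma$, then $|\nabla f_1|=|\p_2f|$ and
\begin{equation}\label{an3}
\|f_1\|_2\lesssim\|\p_2f\|_1,\qquad
\|f\cdot\nabla g\|_1\lesssim\|\p_2f\|_1\|g\|_2+\|f\|_2\|\p_2g\|_1 .
\end{equation}
\end{lem}

\begin{proof}
Multiply $f$ and $g$ by a fixed radial cut-off that equals $1$ on a disc
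containing a period cell. This reduces \eqref{an1} and \eqref{an2} to smooth
functions supported in a fixed disc of $\mathbb{R}^2$. For these,
$|f|\leqslant\|\p_1\p_2f\|_{L^1}$, which gives the first inequality. Next,
\[
\|fh\|_{L^2}^2\leqslant\int_{\mathbb{R}}\sup_{x_1}|f|^2\dd x_2\
\sup_{x_2}\int_{\mathbb{R}}|h|^2\dd x_1
\leqslant2\|f\|_{L^2}\|\p_1f\|_{L^2}\sup_{x_2}\int_{\mathbb{R}}|h|^2\dd x_1 .
\]
For $h=g$ the last supremum is at most $2\|g\|_{L^2}\|\p_2g\|_{L^2}$. For
$h=\nabla g$ it is at most $4\|\p_2g\|_{L^2}\|\nabla^2g\|_{L^2}$, because
\[
\p_2\int_{\mathbb{R}}|\nabla g|^2\dd x_1
=2\int_{\mathbb{R}}\p_2g\,(\p_2^2g-\p_1^2g)\dd x_1 .
\]
This proves \eqref{an1} and \eqref{an2}. Finally, $\dv f=0$ gives
$\nabla f_1=(-\p_2f_2,\p_2f_1)$. So \eqref{an3} follows from Poincar\'e's
inequality, the identity $f\cdot\nabla g=f_1\p_1g+f_2\p_2g$ and the product law
$H^2\cdot H^1\subset H^1$.
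\end{proof}

Let $z$ be a smooth solution on $[0,T]$. Define
\begin{gather*}
\E:=\|z\|_2,\qquad\D:=\|v\|_3,\qquad
\fe:=\|(z,\p_2z)\|_0,\qquad\fd:=\|(v,\p_2z)\|_1,\\
\Lambda:=\|(v,\p_2v)\|_1^{1/2}\|v\|_3^{1/2}\lesssim\D .
\end{gather*}
Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_0\|f\|_2$ and \eqref{an2}
give
\begin{equation}\label{Lam}
\|\nabla v\|_{L^\infty}\lesssim\Lambda,\qquad
\|f\nabla^2v\|_0\lesssim\Lambda\|f\|_1 .
\end{equation}
In this subsection we assume that
\begin{equation}\label{apr}
\E\leqslant\varepsilon m\ \text{ on }[0,T],\qquad
\varepsilon\leqslant\varepsilon_0,
\end{equation}
where $\varepsilon_0\in(0,1)$ is a sufficiently small absolute constant. Put
\[
X:=M/m=e_2+b/m,\qquad\p_X:=X\cdot\nabla,\qquad D_t:=\p_t+v\cdot\nabla .
\]
Then $|X-e_2|\leqslant1/2$ and $\dv X=0$, and the equations read
\begin{equation}\label{eqX}
D_tv+\nabla p-\Delta v=m\p_Xb,\qquad D_tb=m\p_Xv .
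\end{equation}
The second one says that $D_tX=\p_Xv$, that is, $[D_t,\p_X]=0$. From
$\|b\|_{L^\infty}\|\nabla z\|_0\lesssim\|z\|_0\|z\|_2$ and \eqref{an3} we get
\begin{equation}\label{comp}
\|\p_Xz-\p_2z\|_0\lesssim\varepsilon\|z\|_0,\qquad
\|\p_Xz-\p_2z\|_1\lesssim\varepsilon\fd .
\end{equation}

\begin{lem}\label{high}
Let $\omega:=\p_1v_2-\p_2v_1$, $J:=\p_1b_2-\p_2b_1$, $\theta:=X_2^{-6}$ and
$\mathcal{H}:=\int\theta(|\nabla\omega|^2+|\nabla J|^2)$. Under \eqref{apr} we
have $\mathcal{H}\simeq\E^2$ and
\begin{equation}\label{hi}
\ddt\mathcal{H}+c\D^2\lesssim\Lambda\fd\E .
\end{equation}
\end{lem}

\begin{proof}
Since $\theta\simeq1$, and $v,b$ are divergence-free with zero mean, we have
$\mathcal{H}\simeq\E^2$ and $\int\theta|\nabla^2\omega|^2\simeq\D^2$. Let
$a:=\p_2v_2=-\p_1v_1$. The curl of \eqref{eqX} is
\[
D_t\omega-\Delta\omega=M\cdot\nabla J,\qquad
D_tJ=M\cdot\nabla\omega+2aJ+Q,
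\]
where $Q:=4a\p_2b_1-2\p_2b_2(\p_1v_2+\p_2v_1)$. One more derivative gives
\begin{align*}
D_t\p_i\omega-\Delta\p_i\omega-M\cdot\nabla\p_iJ&=F_i
:=\p_ib\cdot\nabla J-\p_iv\cdot\nabla\omega,\\
D_t\p_iJ-M\cdot\nabla\p_i\omega&=G_i
:=\p_ib\cdot\nabla\omega-\p_iv\cdot\nabla J+\p_i(2aJ+Q).
\end{align*}
Using $\p_1b_2=J+\p_2b_1$ and $\p_1b_1=-\p_2b_2$, we write
\[
G_1=3a\p_1J+J\p_2g+G_0,
\]
where
\[
g:=\omega+2\p_1v_2,\qquad
G_0:=-\p_2b_2\p_1\omega+\p_2b_1\p_2\omega-\p_1v_2\p_2J+\p_1Q .
\]
Testing the two equations with $\theta\p_i\omega$ and $\theta\p_iJ$ yields
\[
\frac12\ddt\mathcal{H}+\int\theta|\nabla^2\omega|^2=I_1+\dots+I_5,
\]
with
\begin{align*}
I_1&:=-\int\p_l\theta\,\p_l\nabla\omega\cdot\nabla\omega,\qquad
I_2:=-\int(M\cdot\nabla\theta)\nabla\omega\cdot\nabla J,\\
I_3&:=\int\theta(F\cdot\nabla\omega+G_0\p_1J+G_2\p_2J),\qquad
I_4:=\int\theta J\p_1J\,\p_2g,\\
I_5&:=\frac12\int D_t\theta\,(|\nabla\omega|^2+|\nabla J|^2)
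+3\int\theta a|\p_1J|^2 .
\end{align*}
We estimate these terms by \eqref{Lam}. Since
$|\nabla\theta|\lesssim|\nabla b|/m$ and $|M\cdot\nabla\theta|\lesssim|\p_Xb|$,
\[
|I_1|\lesssim\varepsilon\Lambda\D\lesssim\varepsilon\D^2,\qquad
|I_2|\lesssim\Lambda\|\p_Xb\|_1\E\lesssim\Lambda\fd\E .
\]
The divergence conditions give the pointwise bounds
\begin{gather*}
|F|\lesssim|\p_2z||\nabla^2z|+|\nabla z||\nabla\p_2z|,\qquad
|G_0|\lesssim|\p_2b||\nabla^2v|+|\nabla v||\nabla\p_2b|,\\
|G_2|\lesssim|\nabla b||\nabla^2v|+|\nabla v||\nabla^2b| .
\end{gather*}
Hence $\int|F||\nabla\omega|\lesssim\Lambda\fd\E$,
$\|G_0\|_0\lesssim\Lambda\fd$ and $\|G_2\|_0\lesssim\Lambda\E$. Therefore
$|I_3|\lesssim\Lambda\fd\E$.

In $I_4$ we write $J\p_1J=\p_1(J^2/2)$ and integrate by parts twice:
\[
I_4=\int J\p_2J\,\p_1(\theta g)-\int g\,\p_2\theta\,J\p_1J .
\]
It follows that
\[
|I_4|\lesssim\|J\nabla^2v\|_0\,\fd+m^{-1}\Lambda\|J\|_{L^4}
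\big(\|\nabla b\|_{L^4}\fd+\|\p_2b\|_{L^4}\E\big)\lesssim\Lambda\fd\E .
\]

Finally, $D_tX_2=\p_Xv_2=X_2a+b_1\p_1v_2/m$, so
$D_t\theta=-6\theta a-6X_2^{-7}b_1\p_1v_2/m$. The terms $\theta a|\p_1J|^2$
therefore cancel, and
\[
I_5=-3\int\theta a(|\nabla\omega|^2+|\p_2J|^2)
-\frac3m\int X_2^{-7}b_1\p_1v_2\,(|\nabla\omega|^2+|\nabla J|^2).
\]
Here $\|a\nabla\omega\|_0+\|a\p_2J\|_0\lesssim\Lambda\fd$, and
$\|b_1\|_{L^\infty}\lesssim\fd$ by \eqref{an3}. Thus
$|I_5|\lesssim\Lambda\fd\E(1+\E/m)$. We absorb $I_1$ on the left and obtain
\eqref{hi}.
\end{proof}

\begin{lem}\label{tang}
Under \eqref{apr} we have $\|(z,\p_Xz)\|_0\simeq\fe$ and
\begin{equation}\label{lo}
\ddt\|(z,\p_Xz)\|_0^2+\|\nabla(v,\p_Xv)\|_0^2
\lesssim m^{-2}\Lambda^2\fe\E+m^{-1}\fe^{3/2}\E^{1/2}\fd^2 .
\end{equation}
\end{lem}

\begin{proof}
The equivalence follows from \eqref{comp}. The energy identity is
$\ddt\|z\|_0^2+2\|\nabla v\|_0^2=0$. Let $w:=\p_Xv$. We apply $\p_X$ to
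\eqref{eqX}. Since $\p_X$ commutes with $D_t$ and is skew-symmetric,
\[
\frac12\ddt\|\p_Xz\|_0^2=\int\p_X\Delta v\cdot w-\int\p_X\nabla p\cdot w .
\]
We have $\p_X\Delta v=\Delta w-\p_i(\p_iX_l\p_lv)-\p_l(\p_iX_l\p_iv)$ and
$\|\nabla b\|_0^2\lesssim\fe\E$. Hence
\[
\int\p_X\Delta v\cdot w
\leqslant-\|\nabla w\|_0^2+cm^{-1}\Lambda\|\nabla b\|_0\|\nabla w\|_0
\leqslant-\tfrac12\|\nabla w\|_0^2+cm^{-2}\Lambda^2\fe\E .
\]
Since $\dv w=m^{-1}\p_ib_l\p_lv_i$, the pressure term equals
\[
-\int\p_X\nabla p\cdot w
=\frac1m\int\big(\p_Xp\,\p_ib_l\p_lv_i+(w\cdot\nabla b)\cdot\nabla p\big).
\]
The divergence conditions give $|\p_ib_l\p_lv_i|\lesssim|\p_2z||\nabla z|$. By
\eqref{an2} and \eqref{comp}, the pressure term is therefore at most
$cm^{-1}\|\nabla p\|_0\,\fd\,(\fe\E)^{1/2}$. With $S:=b\otimes b-v\otimes v$,
\[
\Delta p=\p_1(\p_1S_{11}+2\p_2S_{12})+\p_2(\p_2S_{22}).
\]
Both brackets are bounded pointwise by $c|z||\p_2z|$. So \eqref{an1} gives
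$\|\nabla p\|_0\lesssim\fe\fd$, and \eqref{lo} follows.
\end{proof}

\begin{lem}\label{cross}
Let $\mathcal{I}:=m^{-1}\int\nabla v:\nabla\p_2b$. Under \eqref{apr} we have
$|\mathcal{I}|\lesssim\varepsilon\fe$ and
\begin{equation}\label{cr}
c\,\fd^2-\ddt\mathcal{I}\lesssim\|\nabla(v,\p_Xv)\|_0^2+m^{-2}\D^2 .
\end{equation}
\end{lem}

\begin{proof}
First, $|\mathcal{I}|\leqslant m^{-1}\|\Delta v\|_0\|\p_2b\|_0
\lesssim\varepsilon\fe$. Let $N_1:=b\cdot\nabla b-v\cdot\nabla v$ and
$N_2:=b\cdot\nabla v-v\cdot\nabla b$. By \eqref{an3},
$\|(N_1,N_2)\|_1\lesssim\E\fd$. The pressure drops out because $\dv b=0$, and
\eqref{eul} gives
\[
\ddt\mathcal{I}=\|\nabla\p_2b\|_0^2-\|\nabla\p_2v\|_0^2
+\frac1m\int\big(\nabla(\Delta v+N_1):\nabla\p_2b-\nabla\p_2v:\nabla N_2\big).
\]
The last term is bounded by $c(m^{-1}\D\fd+\varepsilon\fd^2)$. Moreover,
$\fd\simeq\|\nabla(v,\p_2z)\|_0$ by Poincar\'e's inequality, and
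$\|\nabla\p_2v\|_0\leqslant\|\nabla\p_Xv\|_0+c\varepsilon\fd$ by \eqref{comp}.
Young's inequality and the smallness of $\varepsilon_0$ yield \eqref{cr}.
\end{proof}

\subsection{Stability estimates}\label{stab}

Let $R_0,r_0>0$ be upper bounds for $\E(0)$ and $\fe(0)$, and let $K>0$. Define
\[
\mathsf{H}:=\sup_{[0,T]}\E+\|\D\|_{L^2(0,T)},\qquad
\mathsf{L}:=\sup_{[0,T]}\fe+\|\fd\|_{L^2(0,T)},\qquad
\Gamma:=\min\{\mathsf{L},\,\mathsf{L}^{3/2}K^{-1/2}\}.
\]
Suppose that $\mathsf{H}\leqslant K$ and
$\varepsilon:=K/m\leqslant\varepsilon_0$. With $\ell:=\min\{\mathsf{L},K\}$ we
have
\[
\sup_{[0,T]}\fe\lesssim\ell,\qquad\|\Lambda\|_{L^2(0,T)}^2\lesssim\ell K,\qquad
\Gamma=\mathsf{L}(\ell/K)^{1/2}.
\]
Integrating \eqref{hi} gives
$\mathsf{H}^2\lesssim R_0^2+(\ell K)^{1/2}\mathsf{L}K$. Integrating \eqref{lo}
and \eqref{cr} gives
\[
\mathsf{L}^2\lesssim r_0^2+m^{-2}\ell^2K^2+m^{-1}\ell^{3/2}K^{1/2}\mathsf{L}^2
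+\varepsilon\mathsf{L}+\varepsilon^2 .
\]
Here $m^{-2}\ell^2K^2\leqslant\varepsilon^2\mathsf{L}^2$ and
$m^{-1}\ell^{3/2}K^{1/2}\leqslant\varepsilon\Gamma$. Thus there is an absolute
constant $c_4\geqslant1$ with
\begin{equation}\label{two}
\mathsf{H}^2\leqslant c_4(R_0^2+\Gamma K^2),\qquad
\mathsf{L}^2\leqslant
c_4\big(r_0^2+\varepsilon^2+\varepsilon(1+\Gamma)\mathsf{L}^2\big).
\end{equation}

We now fix the constants. Let $\gamma:=1/(8c_4)$ and $K:=c_5(R_0+r_0^3)$, where
$c_5$ is so large that
\[
c_5^2\geqslant8c_4,\qquad(2\sqrt{c_4})^{3/2}c_5^{-1/2}\leqslant\gamma/2 .
\]
Then choose $c_1$ so large that $m\geqslant c_1(R_0+r_0^3)$ implies
$\varepsilon\leqslant\varepsilon_0$ and
$2\sqrt{c_4}\,\varepsilon\leqslant\gamma/2$. For such $m$ we claim that
\begin{equation}\label{boot}
\mathsf{H}\leqslant K,\ \ \Gamma\leqslant\gamma\quad\Longrightarrow\quad
\mathsf{H}\leqslant K/2,\ \ \Gamma\leqslant\gamma/2,\ \
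\mathsf{L}\leqslant2\sqrt{c_4}\max\{r_0,\varepsilon\}.
\end{equation}
Indeed, the first inequality in \eqref{two} gives
$\mathsf{H}^2\leqslant K^2/8+K^2/8$. In the second,
$c_4\varepsilon(1+\Gamma)\leqslant1/2$, which gives the bound on $\mathsf{L}$.
If $r_0\leqslant\varepsilon$, then
$\Gamma\leqslant\mathsf{L}\leqslant\gamma/2$. Otherwise
$\Gamma\leqslant(2\sqrt{c_4}\,r_0)^{3/2}K^{-1/2}\leqslant\gamma/2$.

\subsection{Completion of the proof}

We may assume $z^0\neq0$. Take $R_0:=\|z^0\|_2$ and
$r_0:=\|(z^0,\p_2z^0)\|_0$. These numbers also bound the corresponding norms of
every Fourier truncation of $z^0$. Consider the maximal smooth solution with a
truncated datum, given by Proposition \ref{loc}. The quantities $\mathsf{H}$
and $\Gamma$ are continuous in $T$, and at $T=0$ they are at most $K/2$ and
$\gamma/2$. So the conclusion of \eqref{boot} holds throughout the interval of
existence. Hence this solution is global and obeys the bounds \eqref{est1} and
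\eqref{est2}, whose right-hand sides do not depend on the truncation.

The time derivatives of these solutions are bounded in
$L^\infty(0,\infty;H^1)$. By the Arzel\`a--Ascoli theorem, a subsequence
converges in $C([0,T],H^1)$ for every $T$. The limit solves \eqref{eul} with
datum $z^0$ and satisfies \eqref{est1} and \eqref{est2}. By Proposition
\ref{loc} it coincides with the strong solution, which is therefore global.
\qed

\section{Proof of Theorem \ref{t2}}\label{s4}

We return to the original coordinates, with $d\in\{2,3\}$.

\subsection{Small solutions, uniformly in the magnetic field}

We introduce two norms, labelled by the symbols $*$ and $*-1$:
\[
\begin{array}{lll}
\|f\|_*:=\|(f,\p_nf)\|_1,&\|f\|_{*-1}:=\|(f,\p_nf)\|_0&\text{if }d=2,\\[1mm]
\|f\|_*:=\|f\|_{7/4},&\|f\|_{*-1}:=\|f\|_{3/4}&\text{if }d=3.
\end{array}
\]
They are weighted $\ell^2$ norms of the Fourier coefficients, and the two
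weights differ by the factor $(1+|k|^2)^{1/2}$. We have
$\|f\|_{L^\infty}\lesssim\|f\|_*\lesssim\|f\|_2$ and
$\|f\|_{*-1}\lesssim\|f\|_1$. For $s\in\{*,2\}$,
\begin{equation}\label{prod}
\|fg\|_s\lesssim\|f\|_*\|g\|_s+\|f\|_s\|g\|_*,\qquad
\|fg\|_{s-1}\lesssim\|f\|_*\|g\|_{s-1}.
\end{equation}
For $d=3$ these are the usual Sobolev product laws. For $d=2$ and $s=2$, the
first is Moser's inequality, and the second follows from
$\|g\nabla f\|_0\lesssim\|g\|_1\|f\|_*$, which is \eqref{an1}. For $d=2$ and
$s=*$ we expand $\p_n(fg)$ by Leibniz' rule. The first inequality then follows
from $\|fg\|_1\lesssim\|f\|_*\|g\|_1$, and the second from
$\|g\p_nf\|_0\lesssim\|\p_nf\|_1\|g\|_{*-1}$, which is again \eqref{an1}.

For $f$ defined on $\T^d\times(0,T)$ and $1\leqslant r\leqslant\infty$, put
\[
f^{(r)}:=\sum_k\|\hat f(k,\cdot)\|_{L^r(0,T)}\,e^{ik\cdot y},\qquad
[f]_{r,s}:=\|f^{(r)}\|_s .
\]
Then $\sup_t\|f\|_s\leqslant[f]_{\infty,s}$ and
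$[f]_{2,s}^2=\int_0^T\|f\|_s^2\dd t$. If $1/r=1/r_1+1/r_2$, each Fourier
coefficient of $(fg)^{(r)}$ is at most the corresponding coefficient of
$f^{(r_1)}g^{(r_2)}$, by H\"older's inequality. So \eqref{prod} gives
\begin{equation}\label{prodt}
[fg]_{r,s}\lesssim[f]_{r_1,*}[g]_{r_2,s}+[f]_{r_1,s}[g]_{r_2,*},\qquad
[fg]_{r,s-1}\lesssim[f]_{r_1,*}[g]_{r_2,s-1}.
\end{equation}

\begin{lem}\label{ode}
Let $\lambda>0$, $a\geqslant0$, and $\psi''+\lambda\psi'+a^2\psi=f$ on $(0,T)$.
Then
\[
\lambda\|\psi\|_{L^\infty}+\lambda\|\psi'\|_{L^1}
+\lambda^{1/2}\|(\psi',a\psi)\|_{L^2}
\lesssim(\lambda+a)|\psi(0)|+|\psi'(0)|+\|f\|_{L^1}.
\]
\end{lem}

\begin{proof}
By Duhamel's formula and a rescaling of time, we may assume $f=0$ and
$\lambda=1$. The function
\[
\mathcal{L}:=|\psi'|^2+\operatorname{Re}(\psi'\bar\psi)+(\tfrac12+a^2)|\psi|^2
\simeq|\psi'|^2+(1+a^2)|\psi|^2
\]
satisfies $\mathcal{L}'=-|\psi'|^2-a^2|\psi|^2$. This gives the $L^\infty$ and
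$L^2$ bounds. If $a\geqslant1/4$, then $\mathcal{L}'\leqslant-c\mathcal{L}$,
which gives the $L^1$ bound. If $a<1/4$, then
$\psi=\alpha_+e^{-\mu_+t}+\alpha_-e^{-\mu_-t}$ with $\mu_\pm\in[0,1]$ and
$\mu_+-\mu_-\geqslant\sqrt3/2$. In this case
$\|\psi'\|_{L^1}\leqslant|\alpha_+|+|\alpha_-|\lesssim|\psi(0)|+|\psi'(0)|$.
\end{proof}

\begin{pro}\label{small}
There is an absolute constant $\delta_0>0$ such that the following holds for
all $m$, $n$ and $R$. If $(\eta^0,u^0)$ is admissible, satisfies \eqref{size},
and
\[
\|\nabla\eta^0\|_*+\|(u^0,m\p_n\eta^0)\|_{*-1}\leqslant\delta_0,
\]
then the strong solution of \eqref{lag} is global and satisfies \eqref{est3}
with a constant $C(R)$.
\end{pro}

\begin{proof}
Let $T$ be less than the maximal time of existence, and let
$\beta:=m\p_n\eta=b\circ\zeta$. For $s\in\{*,2\}$ define
\[
Y_s:=[\nabla\eta]_{\infty,s}+[\nabla u]_{1,s}+[(u,\beta)]_{2,s},\qquad
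Y_s^0:=\|\nabla\eta^0\|_s+\|(u^0,\beta^0)\|_{s-1}.
\]
Both $Y_s$ and $[q]_{1,s}$ are finite, because
$[f]_{1,s}\leqslant\sqrt T[f]_{2,s}$ and
$[\nabla\eta]_{\infty,s}\leqslant\|\nabla\eta^0\|_s+[\nabla u]_{1,s}$. By
dominated convergence, $Y_*$ is continuous in $T$ and tends to
$\|\nabla\eta^0\|_*$ as $T\to0$. We claim that
\begin{equation}\label{Y}
Y_s\lesssim Y_s^0+Y_*Y_s,\qquad s\in\{*,2\},
\end{equation}
as long as $Y_*$ is below a small absolute constant.

The matrix $\A$ is the cofactor matrix of $I+\nabla\eta$. So $\tilde\A$ and
$\mathcal{G}:=\A^{\mathrm{T}}\A-I$ are polynomials in $\nabla\eta$ without
constant term, and \eqref{prodt} gives
$[(\tilde\A,\mathcal{G})]_{\infty,s}\lesssim Y_s$.

(1) \emph{The pressure.} Let $S:=\beta\otimes\beta-u\otimes u$ and
$N_i:=\A_{jl}\p_lS_{ij}$. The Eulerian identity
$\Delta p=\dv\dv(b\otimes b-v\otimes v)$ becomes
$\dv(\A^{\mathrm{T}}\A\nabla q-\A^{\mathrm{T}}N)=0$. Equivalently,
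\[
\nabla q=\mathbb{Q}(\A^{\mathrm{T}}N-\mathcal{G}\nabla q).
\]
By \eqref{prodt},
$[\nabla q]_{1,s-1}\lesssim[S]_{1,s}+Y_*[\nabla q]_{1,s-1}$ and
$[S]_{1,s}\lesssim Y_*Y_s$. Since $q$ has zero mean,
$[q]_{1,s}\lesssim Y_*Y_s$.

(2) \emph{The divergence-free part.} Piola's identity $\p_l\A_{il}=0$ turns
\eqref{lag} into
\[
\eta_{tt}-\Delta\eta_t-m^2\p_n^2\eta+\nabla q=\dv\mathcal{F},\qquad
\mathcal{F}_{il}:=\mathcal{G}_{lj}\p_ju_i-\tilde\A_{il}\,q .
\]
Step (1) and \eqref{prodt} give $[\mathcal{F}]_{1,s}\lesssim Y_*Y_s$. Apply
$\mathbb{P}$, and use Lemma \ref{ode} for each $k\neq0$, with $\lambda=|k|^2$
and $a=m|k\cdot n|$. Multiply by the weight of $\|\cdot\|_{s-1}$ and take the
$\ell^2$ norm in $k$. The result is
\[
[\nabla\mathbb{P}\eta]_{\infty,s}+[\nabla\mathbb{P}u]_{1,s}
+[(\mathbb{P}u,\mathbb{P}\beta)]_{2,s}\lesssim Y_s^0+[\mathcal{F}]_{1,s}.
\]

(3) \emph{The gradient part.} Since $\det(I+\nabla\eta)=1$, the function
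$\dv\eta$ is a polynomial in $\nabla\eta$ whose terms are at least quadratic.
Since $\dv_\A u=\dv_\A\beta=0$, we also have
\[
\dv u=-\tilde\A_{il}\p_lu_i,\qquad
\mathbb{Q}u=-\mathbb{Q}(\tilde\A^{\mathrm{T}}u),\qquad
\mathbb{Q}\beta=-\mathbb{Q}(\tilde\A^{\mathrm{T}}\beta).
\]
Hence $[\nabla\mathbb{Q}\eta]_{\infty,s}+[\nabla\mathbb{Q}u]_{1,s}
+[(\mathbb{Q}u,\mathbb{Q}\beta)]_{2,s}\lesssim Y_*Y_s$. This proves \eqref{Y}.

(4) \emph{Conclusion.} For small $\delta_0$, \eqref{Y} with $s=*$ and
continuity give $Y_*\lesssim\delta_0$ for every $T$. Then \eqref{Y} with $s=2$
gives $Y_2\lesssim R$. This bounds $\sup_t\|\nabla\eta\|_2$ and
$\int_0^T\|(u,\beta)\|_2^2\dd t$. By Lemma \ref{flow}, the function
$E:=\|\nabla^2z\|_0^2$ satisfies $\int_0^TE\dd t\leqslant C(R)$. By
\eqref{H2} and Young's inequality,
\[
\ddt\big(\langle t\rangle E\big)+\langle t\rangle\|\nabla^3v\|_0^2
\leqslant E+cE\cdot\langle t\rangle E .
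\]
Gronwall's lemma gives
$\langle t\rangle E+\int_0^t\langle s\rangle\|v\|_3^2\dd s\leqslant C(R)$. So
the solution is global, and \eqref{est3} follows from Lemma \ref{flow}.
\end{proof}

The smallness of $\nabla\eta$ is only needed up to a relabelling.

\begin{cor}\label{rel}
There is an absolute constant $\delta_1>0$ with the following property. Let
$(\eta^0,u^0)$ be admissible and satisfy \eqref{size}. Suppose that the
solution exists on $[0,T]$ and that
\begin{equation}\label{Kb}
\sup_{[0,T]}\|z\|_2+\|v\|_{L^2(0,T;H^3)}\leqslant K .
\end{equation}
Suppose also that there is $\phi\in\uH^3_1$ with $\p_n\phi=0$ and
$\|\phi\|_3\leqslant K_1$ such that
\begin{equation}\label{good}
\|\nabla\xi\|_*+\|z(T)\|_1\leqslant\delta_1,\qquad
\xi:=(\eta(T)-\phi)\circ(\id+\phi)^{-1}.
\end{equation}
Then the solution is global and satisfies \eqref{est3} with a constant
$C(R,K,K_1,T)$, non-decreasing in each argument.
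\end{cor}

\begin{proof}
On $[0,T]$ the estimate follows from Lemma \ref{flow}. The map $\Phi:=\id+\phi$
preserves volume and commutes with translations along $n$. Hence
$\chi(t):=\zeta(t)\circ\Phi^{-1}$ is a volume-preserving flow of $v$, with
$m\p_n\chi=M\circ\chi$ and $\chi(T)=\id+\xi$. So $(\chi-\id,v\circ\chi)$ solves
\eqref{lag} for $t\geqslant T$, with admissible data at time $T$. By Lemma
\ref{flow}, these data have size at most $C(R,K,K_1,T)$ in the sense of
\eqref{size}. Moreover,
\[
\|(v(T)\circ\chi(T),m\p_n\xi)\|_{*-1}\lesssim\|z(T)\circ\chi(T)\|_1
\lesssim(1+\|\nabla\xi\|_{L^\infty})\|z(T)\|_1 .
\]
For small $\delta_1$, Proposition \ref{small} applies from time $T$. Composing
with $\Phi$ and using Lemma \ref{flow} gives \eqref{est3} for $t\geqslant T$.
\end{proof}

\subsection{Strong magnetic fields on bounded time intervals}

\begin{lem}\label{limlem}
Let $z^0\in\uH^2_\sigma$ with $\|z^0\|_2\leqslant R_1$. Then \eqref{lim} has a
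global solution, which is unique in $L^\infty(0,T;\uH^2_\sigma)$ for every $T$,
and
\begin{equation}\label{limest}
\sup_{t\geqslant0}e^{t/4}\|(U,W^\pm)\|_2^2
+\int_0^\infty e^{t/4}\|(U,W^\pm)\|_3^2\dd t\leqslant C(R_1).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\p_nf=0$ and, say, $n_d\neq0$. Then
$f(x',x_d)=g(x'-x_dn'/n_d)$ for a function $g$ on $\T^{d-1}$. So $f$ obeys the
two-dimensional Ladyzhenskaya inequality
$\|f\|_{L^4}^2\lesssim\|f\|_0\|f\|_1$. Consequently,
\[
\tfrac12\ddt\|\nabla U\|_0^2+\|\nabla^2U\|_0^2\leqslant\int|\nabla U|^3
\lesssim\|\nabla U\|_0^2\|\nabla^2U\|_0 .
\]
The energy identity gives $\int_0^\infty\|\nabla U\|_0^2\dd t\leqslant R_1^2$.
By Young's inequality and Gronwall's lemma,
$\int_0^\infty\|U\|_2^2\dd t\leqslant C(R_1)$. For $f\in\{U,W^+,W^-\}$ we have
\[
\ddt\|\nabla^2f\|_0^2+\tfrac12\|\nabla^3f\|_0^2
\lesssim\|U\cdot\nabla f\|_1^2\lesssim\|U\|_2^2\|\nabla^2f\|_0^2 .
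\]
Since $\|\nabla^3f\|_0\geqslant\|\nabla^2f\|_0$, Gronwall's lemma gives
\eqref{limest}. These estimates hold for the Fourier--Galerkin approximations,
which preserve $\p_nU=0$. This proves existence. Uniqueness follows from the
usual $L^2$ estimate for differences, first for $U$ and then for $W^\pm$.
\end{proof}

\begin{pro}\label{avg}
For every $R_1>0$ there is $K=K(R_1)$ with the following property. Let
$m_j\to\infty$, and let $z_j^0\in\uH^2_\sigma$ satisfy
$\|z_j^0\|_2\leqslant R_1$ and $z_j^0\rightharpoonup z^0$ in $H^2$, where
$\Pi b^0=0$. Let $T>0$. Then for large $j$ the solution $z_j$ exists on $[0,T]$
and satisfies \eqref{Kb}. Moreover,
\begin{equation}\label{conv}
Z_j^\pm:=\tau_{\mp m_jt}(v_j\pm b_j)\to U+W^\pm
\quad\text{in }C([0,T],H^s)\text{ for all }s<2 .
\end{equation}
\end{pro}

\begin{proof}
By \eqref{limest} there is $A=A(R_1)$ with
$\int_0^\infty(\|U\|_3+\|W^+\|_3+\|W^-\|_3)\dd t\leqslant A$.

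(1) Suppose that along a subsequence the solutions exist on some interval
$[0,T']$, with $z_j$ bounded in $L^\infty H^2$ and $v_j$ bounded in $L^2H^3$.
We show that along this subsequence \eqref{conv} holds on $[0,T']$ and
\begin{equation}\label{limsup}
\limsup_j\int_0^{T'}\|v_j\|_{11/4}\dd t\leqslant A .
\end{equation}
Adding and subtracting the equations in \eqref{eul} gives
\[
\p_tZ_j^\pm+\mathbb{P}\big(\tau_{\mp2m_jt}Z_j^\mp\cdot\nabla Z_j^\pm\big)
=\tfrac12\Delta\big(Z_j^\pm+\tau_{\mp2m_jt}Z_j^\mp\big).
\]
So $\p_tZ_j^\pm$ is bounded in $L^\infty L^2$. By the Arzel\`a--Ascoli theorem,
any subsequence has a further subsequence along which $Z_j^\pm\to Z^\pm$ in
$C([0,T'],H^s)$ for all $s<2$, with $Z^\pm\in L^\infty H^2$. The
Riemann--Lebesgue lemma, applied to each Fourier mode, shows that
$\tau_{\mp2m_jt}Z_j^\mp\rightharpoonup\Pi Z^\mp$ in $L^2(\T^d\times(0,T'))$.
Since $\nabla Z_j^\pm$ converges strongly in this space,
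\[
\p_tZ^\pm+\mathbb{P}(\Pi Z^\mp\cdot\nabla Z^\pm)
=\tfrac12\Delta(Z^\pm+\Pi Z^\mp),\qquad Z^\pm(0)=v^0\pm b^0 .
\]
Write $\Pi Z^\pm=V\pm h$. Then $V$ is the limit of $\Pi v_j$, so
$V\in L^2H^3$. Applying $\Pi$ to the two equations and subtracting, we find
\[
h_t+\mathbb{P}(V\cdot\nabla h-h\cdot\nabla V)=0,\qquad h(0)=\Pi b^0=0 .
\]
Since $\nabla V\in L^1L^\infty$, the $L^2$ estimate gives $h=0$. Therefore
$(V,Z^\pm-V)$ solves \eqref{lim}, and it equals $(U,W^\pm)$ by uniqueness. This
proves \eqref{conv} on $[0,T']$.

In particular, $v_j-U-\frac12(\tau_{m_jt}W^++\tau_{-m_jt}W^-)$ tends to zero in
$L^\infty L^2$ and is bounded in $L^2H^3$. By interpolation it tends to zero in
$L^2H^{11/4}$, which gives \eqref{limsup}.

(2) Let $T_j$ be the supremum of the times $t\leqslant T$ such that $z_j$
exists on $[0,t]$ and $\int_0^t\|v_j\|_{11/4}\dd s\leqslant A+1$. By \eqref{H2}
and Gronwall's lemma, the bound \eqref{Kb} holds up to time $T_j$ with
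$K:=cR_1e^{c(A+1)}$. In particular $z_j$ extends beyond $T_j$.

Suppose that $T_j<T$ along a subsequence. Then
$A+1=\int_0^{T_j}\|v_j\|_{11/4}\dd t\leqslant K\sqrt{T_j}$, and we may assume
that $T_j\to T_\infty>0$. For every $T'<T_\infty$, Step (1) and the
Cauchy--Schwarz inequality on $[T',T_j]$ give
\[
A+1\leqslant A+K\sqrt{T_\infty-T'} .
\]
This is false for $T'$ close to $T_\infty$. Hence $T_j=T$ for large $j$, and
Step (1) gives \eqref{conv}.
\end{proof}

The next lemma shows that frozen-in data meet the hypothesis $\Pi b^0=0$.

\begin{lem}\label{mean}
Under the assumptions of Theorem \ref{t4}, $\Pi b^0=0$.
\end{lem}

\begin{proof}
The embedding $H^3\subset C^1$ is compact. So along a subsequence
$\eta_j^0\to\eta_\infty$ in $C^1$, and $\p_n\eta_\infty=0$ by \eqref{size}. Let
$\zeta_\infty:=\id+\eta_\infty$ and $k\cdot n=0$. Then
$\p_ne^{-ik\cdot\zeta_\infty}=0$, and therefore
\[
\int b_j^0e^{-ik\cdot x}\dd x
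=\int m_j\p_n\eta_j^0\,\big(e^{-ik\cdot\zeta_j^0}-e^{-ik\cdot\zeta_\infty}\big)
\dd y\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t2} in case (a)}

By Lemma \ref{flow}, \eqref{size} implies $\|z^0\|_2\leqslant R_1=C(R)$. Let
$K=K(R_1)$ be as in Proposition \ref{avg}. By \eqref{limest} we can fix
$T=T(R)$ such that
\[
\|(U+W^+)(T)\|_1+\|(U+W^-)(T)\|_1\leqslant\delta_1/2
\]
whenever $\|z^0\|_2\leqslant R_1$. By Lemma \ref{flow} there is $K_1=K_1(R)$
such that \eqref{size} and \eqref{Kb} imply $\|\eta(T)\|_3\leqslant K_1$.

It suffices to find $m_*$ such that, for $m\geqslant m_*$, every admissible
datum with \eqref{size} satisfies the hypotheses of Corollary \ref{rel} with
these $T$, $K$ and $K_1$. Suppose there is no such $m_*$. Then there are
$m_j\to\infty$ and data $(\eta_j^0,u_j^0)$ for which the hypotheses fail. We
may assume $z_j^0\rightharpoonup z^0$ in $H^2$. By Lemma \ref{mean} and
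Proposition \ref{avg}, the bound \eqref{Kb} holds for large $j$, and
$\limsup_j\|z_j(T)\|_1\leqslant\delta_1/2$.

Along a further subsequence, $\eta_j(T)$ converges to some $\phi$, weakly in
$H^3$ and strongly in $C^1$. Thus $\phi\in\uH^3_1$ and
$\|\phi\|_3\leqslant K_1$. Since
\[
\|\p_n\eta_j(T)\|_2=m_j^{-1}\|b_j(T)\circ\zeta_j(T)\|_2\leqslant C(R)/m_j,
\]
we have $\p_n\phi=0$. Let $\xi_j:=(\eta_j(T)-\phi)\circ(\id+\phi)^{-1}$. By
Lemma \ref{flow}, $\xi_j$ is bounded in $H^3$ and tends to zero in $L^2$. Hence
it tends to zero in $H^{11/4}$. Furthermore,
$\p_n\xi_j=(\p_n\eta_j(T))\circ(\id+\phi)^{-1}$ tends to zero in $H^2$. So
$\|\nabla\xi_j\|_*\to0$ in both dimensions, and \eqref{good} holds for large
$j$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{t2} in case (b)}

Now $d=2$ and $n=e_2$, and $\Pi$ is the average in the second variable. The
relabelling can then be chosen explicitly. The following lemma is related to
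\cite[Lemma 3.2]{JJ1}, where the condition $\Pi\xi_2=0$ comes from odevity.

\begin{lem}\label{chart}
Let $\xi\in\uH^3_1$ and $\chi:=\id+\xi$. Suppose that $\Pi\xi_2=0$ and
$\p_2\xi=f\circ\chi$, where $\|f\|_2\leqslant\varepsilon$. If $\varepsilon$ is
below a small absolute constant, then $\|\nabla\xi\|_*\lesssim\varepsilon$.
\end{lem}

\begin{proof}
We first show that $\|\nabla\xi\|_{L^\infty}\lesssim\varepsilon$. Clearly
$|\p_2\xi|\lesssim\varepsilon$, so $\p_2\chi_2\geqslant1/2$. For almost every
$y_1$, the substitution $x_2=\chi_2(y_1,y_2)$ gives
\[
\int_\T|\nabla f|\circ\chi\dd y_2
\leqslant2\int_\T\|\nabla f(\cdot,x_2)\|_{L^\infty(\T)}\dd x_2
\lesssim\varepsilon .
\]
On such a line, $V:=\p_1\chi$ solves $\p_2V=(\nabla f\circ\chi)V$. Hence
$|V-\Pi V|\lesssim\varepsilon\max_{y_2}|V|$, and so
$|V-\Pi V|\lesssim\varepsilon|\Pi V|$. By assumption $\Pi V=(\Pi V_1,0)$.
Therefore
\[
1=\det(V,\p_2\chi)=\Pi V_1+O(\varepsilon|\Pi V_1|).
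\]
It follows that $\Pi V_1=1+O(\varepsilon)$ and $|\p_1\xi|\lesssim\varepsilon$.

Let $N:=\|\nabla\xi\|_*$, which is finite. The chain rule and \eqref{an1} give
\[
\|\p_2\xi\|_2\lesssim\varepsilon+\|(\nabla f\circ\chi)\nabla^2\xi\|_0
\lesssim\varepsilon+\|\nabla f\circ\chi\|_1N\lesssim\varepsilon(1+N).
\]
Also $\|\xi-\Pi\xi\|_2\leqslant\|\p_2\xi\|_2$. Finally,
$\dv\xi=-\det\nabla\xi$ gives $\p_1\Pi\xi_1=-\Pi\det\nabla\xi$, whence
$\|\nabla\Pi\xi\|_1\lesssim\|\nabla\xi\|_{L^\infty}\|\nabla\xi\|_1
\lesssim\varepsilon N$. Altogether $N\lesssim\varepsilon(1+N)$, and the lemma
follows.
\end{proof}

Let $m\geqslant c_3\mathfrak{K}$ with $c_3\geqslant c_1$ large. By Theorem
\ref{t1} the solution is global, \eqref{Kb} holds for all $T$ with $K=C(R)$,
and $\|z\|_2/m\leqslant\sqrt{c_2}/c_3$. The function
$\beta=b\circ\zeta=m\p_2\eta$ satisfies $\Pi\beta=0$ and
$\p_2\beta=(\p_Xb)\circ\zeta$. So by \eqref{comp},
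\[
\|b\|_0=\|\beta\|_0\leqslant\|\p_2\beta\|_0=\|\p_Xb\|_0\lesssim\fd .
\]
Now \eqref{est2} gives $\int_0^\infty\|z\|_0^2\dd t\leqslant C(R)$. Since
$\|z\|_1^2\leqslant\|z\|_0\|z\|_2$, there is a time $T\leqslant C(R)$ with
$\|z(T)\|_1\leqslant\delta_1/2$.

Take $\phi:=(0,\Pi\eta_2(T))$. Then $\phi\in\uH^3_1$, $\p_2\phi=0$, and
$\|\phi\|_3\leqslant C(R)$ by Lemma \ref{flow}. The map $\id+\phi$ translates
each vertical line along itself. So the function $\xi$ in \eqref{good}
satisfies $\Pi\xi_2=0$ and $\p_2\xi=(b(T)/m)\circ(\id+\xi)$. Lemma \ref{chart}
gives $\|\nabla\xi\|_*\leqslant\delta_1/2$ if $c_3$ is large enough, and
Corollary \ref{rel} completes the proof. \qed

\section{Proofs of Theorems \ref{t3} and \ref{t4}}\label{s5}

\subsection{Behavior for large time}

Since $z$ is bounded in $H^2$, it is enough to prove that each Fourier
coefficient converges. Each coefficient is uniformly Lipschitz in $t$, by
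\eqref{eul} and \eqref{est1}. By \eqref{est2}, all $\hat v(k,\cdot)$, and all
$\hat b(k,\cdot)$ with $k\cdot n\neq0$, belong to $L^2(0,\infty)$. So these
coefficients tend to zero. If $n$ is not parallel to an integer vector, no
other non-zero modes exist.

Otherwise the non-zero values of $|k\cdot n|$ are bounded away from zero, so
$\|z-\Pi z\|_0\leqslant C(n)\|\p_nz\|_0$. In the rotated coordinates of Section
\ref{s3}, the divergence and mean conditions give $\Pi v_1=\Pi b_1=0$, and
\[
\p_t\Pi b_2=\p_1\Pi(b_1v_2-v_1b_2).
\]
The right-hand side does not change when $z$ is replaced by $z-\Pi z$. Thus
$|\p_t\hat b(k,t)|\leqslant C(n)|k|\,\|\p_nz\|_0^2$ for $k\cdot n=0$. This is
integrable in time by \eqref{est2}, and Theorem \ref{t3} follows. \qed

\subsection{Behavior for large field strength}

Lemma \ref{mean} gives $\Pi b^0=0$, and \eqref{conv} gives the convergence on
every interval $[0,T]$. For $t\geqslant T$ and $m_j\geqslant m_*$, the
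estimates \eqref{est3} and \eqref{limest} together with Lemma \ref{flow} give
\[
\|z_j(t)\|_2+\|(U,W^\pm)(t)\|_2\leqslant C(R)\langle T\rangle^{-1/2}.
\]
Letting first $j\to\infty$ and then $T\to\infty$ proves Theorem \ref{t4}. \qed

\section{Local well-posedness}\label{s6}

The results of this section are standard; see \cite{FMRR} for the local theory
in the whole space. We include the arguments to show that the constants do not
depend on $m$.

\begin{pro}\label{loc}
Let $d\in\{2,3\}$ and $z^0\in\uH^2_\sigma$. Then \eqref{eul} has a strong
solution on a maximal interval $[0,T^{\max})$, and $\|z(t)\|_2\to\infty$ as
$t\to T^{\max}$ if $T^{\max}<\infty$. The solution is unique in the class
$z\in L^\infty H^2$, $v\in L^2H^3$. It is smooth if $z^0$ is smooth, and it
satisfies
\begin{equation}\label{H2}
\ddt\|\nabla^2z\|_0^2+2\|\nabla^3v\|_0^2
\lesssim\|v\|_{11/4}\|\nabla^2z\|_0^2 .
\end{equation}
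\end{pro}

\begin{proof}
Apply $\nabla^2$ to \eqref{eul} and test with $\nabla^2z$. The terms containing
$m$ cancel, and so do the nonlinear terms containing third derivatives. The
remaining terms are bounded by
\[
c\int\big(|\nabla v||\nabla^2z|^2+|\nabla^2v||\nabla z||\nabla^2z|\big)
\lesssim\big(\|\nabla v\|_{L^\infty}+\|\nabla^2v\|_{L^3}\big)\|\nabla^2z\|_0^2 .
\]
This gives \eqref{H2} for the Fourier--Galerkin approximations. By Young's
inequality and compactness, we obtain a solution with $z\in L^\infty H^2$ and
$v\in L^2H^3$ on an interval that depends only on a bound for $\|z^0\|_2$. The
difference $\bar z$ of two solutions in this class obeys
\[
\ddt\|\bar z\|_0^2+2\|\nabla\bar v\|_0^2
\lesssim\|\nabla v\|_{L^\infty}\|\bar z\|_0^2
+\|\nabla b\|_{L^3}\|\bar v\|_{L^6}\|\bar b\|_0 .
\]
This gives uniqueness, and the blow-up criterion follows.

For such a solution $v_t\in L^2H^1$, so $v$ is continuous in $H^2$. Moreover,
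$(\p_t+v\cdot\nabla)\nabla^2b\in L^2L^2$ with $\nabla v\in L^2L^\infty$.
Integration along the flow shows that $\nabla^2b$ is continuous in $L^2$ and
satisfies its energy identity. So the solution is strong, and the computation
leading to \eqref{H2} applies to it. Finally, for integers $s\geqslant3$,
Moser's inequalities give
\[
\ddt\|z\|_s^2+\|\nabla v\|_s^2
\leqslant C(s)\big(\|\nabla v\|_{L^\infty}+\|z\|_{L^\infty}^2\big)\|z\|_s^2
\]
for the approximations. Hence smoothness persists on $[0,T^{\max})$.
\end{proof}

\begin{lem}\label{flow}
\begin{enumerate}
\item[(1)] If $\eta\in\uH^3_1$ and $\|\eta\|_3\leqslant K$, then
$\zeta=\id+\eta$ is a volume-preserving $C^1$ diffeomorphism of $\T^d$, and
$\|f\circ\zeta^{\pm1}\|_i\leqslant C(K)\|f\|_i$ for $i=0,1,2,3$.
\item[(2)] Let $(\eta^0,u^0)$ be admissible. Then the datum \eqref{frozen}
belongs to $\uH^2_\sigma$, and the strong solutions of \eqref{eul} and
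\eqref{lag} correspond to each other as described in Section \ref{s2}. If
$\|\nabla\eta^0\|_2+\int_0^T\|v\|_3\dd t\leqslant K$, then
$\|\eta\|_3\leqslant C(K)$ on $[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\zeta$ is a proper local diffeomorphism of $\mathbb{R}^d$, hence a
diffeomorphism, and it commutes with the periods. The bounds for $f\circ\zeta$
follow from the chain rule and the embeddings $H^1\subset L^4$ and
$H^2\subset L^\infty$. The bounds for $f\circ\zeta^{-1}$ follow by induction on
$i$ from $\nabla(f\circ\zeta^{-1})=(\A\nabla f)\circ\zeta^{-1}$, since
$\|\A\|_2\leqslant C(K)$.

(2) A volume-preserving map preserves means and pushes the constant field $mn$
forward to a divergence-free field. Thus $z^0\in\uH^2_\sigma$. Differentiate
$\zeta_t=v\circ\zeta$ once, twice and three times. Gronwall's lemma then bounds
$\|\nabla\zeta\|_{L^\infty}$, $\|\nabla^2\zeta\|_{L^4}$ and
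$\|\nabla^3\zeta\|_0$ in turn. The functions $M\circ\zeta$ and $m\p_n\zeta$
both solve $w_t=(\nabla v\circ\zeta)w$ and agree at $t=0$, so they coincide.
Hence $(M\cdot\nabla M)\circ\zeta=m^2\p_n^2\eta$, which gives \eqref{lag}.
Conversely, by (1), a strong solution of \eqref{lag} composed with $\zeta^{-1}$
gives a solution of \eqref{eul} in the uniqueness class of Proposition
\ref{loc}.
\end{proof}

\end{document}
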